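# Bohnenblust–Hille inequalities for Lorentz spaces via ordering of the variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Defant and Mastyło proved that the Bohnenblust–Hille inequality for $m$-homogeneous polynomials holds in the Lorentz space $\ell_{\frac{2m}{m+1},1}$ with constant $C(\varepsilon)(\sqrt2+\varepsilon)^m$. We give a short self-contained proof, with constant $e\,m^{3/2}\sqrt2^{\,m-1}$, which uses neither interpolation, nor polarization, nor the Blei–Fournier embedding. The same idea shows that the Lorentz constants, polynomial and multilinear, exceed the classical ones by a factor of at most $6m^{3/2}$. This answers the two problems posed by Defant and Mastyło.

## 1. Introduction and earlier results

To settle Bohr's question on the absolute convergence of Dirichlet series, Bohnenblust and Hille [6] estimated the $\ell_{\frac{2m}{m+1}}$-norm of the coefficients of an $m$-homogeneous polynomial by its supremum on the polydisc, with a constant independent of the number of variables. Later work improved both the constant and the sequence space. Defant and Mastyło [8] combined the two kinds of improvement by means of interpolation theory. Our purpose is to obtain their main theorem by an elementary argument. We quote [8] with the numbering of its arXiv version.

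Throughout, scalars are complex and
$$p=\frac{2m}{m+1}.$$
Let $x_1^*\ge x_2^*\ge\cdots$ be the non-increasing rearrangement of $(|x_i|)_{i\in I}$. For $1\le q\le p$, the norm of the Lorentz space $\ell_{p,q}$ is
$$\|x\|_{p,q}=\Big(\sum_{\nu\ge1}(x_\nu^*)^q\big(\nu^{q/p}-(\nu-1)^{q/p}\big)\Big)^{1/q}.$$
We use the index sets $\mathcal M(m,n)=\{1,\dots,n\}^m$ and $\mathcal J(m,n)=\{\mathbf j\in\mathcal M(m,n): j_1\le\dots\le j_m\}$.

**The multilinear BH-inequality.** For a matrix $a=(a_{\mathbf i})_{\mathbf i\in\mathcal M(m,n)}$, let $\|a\|_\infty$ be the supremum of $|\sum a_{\mathbf i}x^1_{i_1}\cdots x^m_{i_m}|$ over all $|x^t_i|\le1$. Given a sequence space $X$, let $\mathrm{BH}^{\rm mult}_X(m)$ be the least $C\ge1$ such that $\|a\|_X\le C\|a\|_\infty$ for all $n$ and $a$. It is finite for $X=\ell_p$ by [6], and for $X=\ell_{p,1}$ by work of Fournier and Blei [5, 9]. Bayart, Pellegrino and Seoane-Sepúlveda [4] proved
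$$\mathrm{BH}^{\rm mult}_{\ell_p}(m)\le\kappa\, m^{\frac{1-\gamma}2},\tag{1}$$
where $\kappa$ is absolute and $\gamma$ is Euler's constant. In [8, Theorems 6 and 12], polynomial growth was extended to certain spaces $\ell_{p,q}$ with $q$ close to $p$. The endpoint was left open.

**Problem 1** ([8]). *Does $\mathrm{BH}^{\rm mult}_{\ell_{p,1}}(m)$ grow at most polynomially?*

Theorem 9 shows that it does.

**The polynomial BH-inequality.** Write an $m$-homogeneous polynomial on $\mathbb C^n$ as
$$P(z)=\sum_{\mathbf j\in\mathcal J(m,n)}c_{\mathbf j}\,z_{j_1}\cdots z_{j_m},$$
and let $\|P\|_\infty$ be its maximum modulus on the closed unit polydisc. Let $\mathrm{BH}^{\rm pol}_X(m)$ be the least $C\ge1$ such that $\|c\|_X\le C\|P\|_\infty$ for all $n$ and $P$. Defant, Frerick, Ortega-Cerdà, Ounaïes and Seip [7] proved that $\mathrm{BH}^{\rm pol}_{\ell_p}(m)\le e\sqrt m\,\sqrt2^{\,m-1}$. In [4] this was improved to
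$$\mathrm{BH}^{\rm pol}_{\ell_p}(m)\le C(\varepsilon)(1+\varepsilon)^m\qquad(\varepsilon>0),\tag{2}$$
and a recent preprint of Pellegrino and Teixeira [14] gives polynomial growth. The main theorem of Defant and Mastyło [8, Theorem 14] is
$$\mathrm{BH}^{\rm pol}_{\ell_{p,1}}(m)\le C(\varepsilon)(\sqrt2+\varepsilon)^m\qquad(\varepsilon>0).\tag{3}$$
It leaves open the following part of their second problem.

**Problem 2** ([8]). *Does (2) remain true for $\ell_{p,1}$?*

We prove (3) as Theorem 2. The whole proof is contained in Sections 2 and 4.1. Corollary 8 then answers Problem 2 affirmatively.

The proof of (3) in [8], the only earlier one we know, has four ingredients:

- the Blei–Fournier embedding of mixed-norm spaces into Lorentz spaces;
- a lemma on $K$-functionals of discretized symmetric spaces;
- a bound for a diagonal operator, obtained by real interpolation with control of the constants;
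- a mixed-norm estimate for the symmetric matrix of $P$.

We keep only the last, which goes back to [7], and prove it as a statement about partial derivatives (Lemma 4). To replace the other three, we order the variables by the size of the partial derivatives and assign each monomial to its last variable. The first $k$ variables then receive at most $k^m$ monomials. This count and the Cauchy–Schwarz inequality suffice (Lemma 3).

Lemma 3 has several relatives. Blei and Fournier [5] also partition the index set and apply Hölder's inequality on the pieces, but they construct the partition recursively from a dual array. Rearranging one variable at a time is an established tool for mixed-norm embeddings; see [1, 9]. Separating variables according to their influence is familiar from the analysis of Boolean functions [10].

For completeness, we also give short proofs of the other two principal results of [8]: the optimality of $\ell_{p,1}$ (Theorem 1) and the estimate for $\ell_{p,q}$ (Theorem 10).

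## 2. Preliminaries

Let $x=(x_i)_{i\in I}$ be a finite family. List $I$ in order of non-increasing $|x_i|$, and let $\nu(i)$ be the position of $i$ in the list. For $0<s\le1$ we have $\nu^s-(\nu-1)^s\le\nu^{s-1}$, and so
$$\|x\|_{p,q}^q\le\sum_{i\in I}|x_i|^q\,\nu(i)^{q/p-1}.\tag{4}$$
The positions are distinct. Hence for every $U\subset I$ and $0<s\le 1$,
$$\sum_{i\in U}\nu(i)^{s-1}\le\int_0^{\operatorname{card}U}t^{s-1}\,dt=\frac{(\operatorname{card}U)^s}{s}.\tag{5}$$
If $r_1\ge\dots\ge r_n\ge r_{n+1}=0$ and $u_1+\dots+u_k\le Ck$ for all $k\le n$, then summation by parts gives
$$\sum_{k=1}^n r_ku_k=\sum_{k=1}^n(r_k-r_{k+1})(u_1+\dots+u_k)\le C\sum_{k=1}^n r_k.\tag{6}$$

All $L_q$-norms refer to normalized Lebesgue measure on a torus. As in [7, 8], we use Bayart's inequality [3]: every $d$-homogeneous polynomial $Q$ on $\mathbb C^n$ satisfies
$$\|Q\|_{L_2}\le\sqrt2^{\,d}\,\|Q\|_{L_1}.\tag{7}$$
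We recall its known proof (compare [11, 15]). Put $\rho=2^{-1/2}$. By F. Riesz's factorization, a polynomial $f$ of one variable is a product $gh$ of $H^2$-functions with $\|g\|_{L_2}^2=\|h\|_{L_2}^2=\|f\|_{L_1}$. In terms of Taylor coefficients,
$$\|f(\rho\,\cdot)\|_{L_2}^2=\sum_k2^{-k}\Big|\sum_{i+j=k}g_ih_j\Big|^2\le\sum_k\frac{k+1}{2^k}\sum_{i+j=k}|g_ih_j|^2\le\|f\|_{L_1}^2 .$$
This extends to polynomials in $(z,w)\in\mathbb C\times\mathbb C^{n-1}$ by induction on $n$ and Minkowski's inequality:
$$\|f(\rho z,\rho w)\|_{L_2}\le\big\|\,\|f(z,\rho w)\|_{L_1(dz)}\big\|_{L_2(dw)}\le\big\|\,\|f(z,\rho w)\|_{L_2(dw)}\big\|_{L_1(dz)}\le\|f\|_{L_1}.$$
Since $Q(\rho\,\cdot)=\rho^dQ$, we obtain (7).

## 3. Optimality of the Lorentz space

The following result is [8, Theorem 1]. It explains the choice of $\ell_{p,1}$ and is not used later.

**Theorem 1.** *The space $\ell_{p,1}$ is the smallest symmetric Banach sequence space $X$ with $\mathrm{BH}^{\rm mult}_X(m)<\infty$, and also the smallest with $\mathrm{BH}^{\rm pol}_X(m)<\infty$.*

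*Proof.* An $m$-linear form is an $m$-homogeneous polynomial in $mn$ variables, with the same supremum norm and the same nonzero coefficients. Hence $\mathrm{BH}^{\rm mult}_X(m)\le\mathrm{BH}^{\rm pol}_X(m)$. By Theorem 2 below, both are finite for $X=\ell_{p,1}$. It remains to show that $C=\mathrm{BH}^{\rm mult}_X(m)<\infty$ implies $\ell_{p,1}\subset X$.

As in [6, 8], take the $N\times N$ matrix $F=(e^{2\pi i rs/N})$, whose Euclidean operator norm is $\sqrt N$, and put $a_{\mathbf i}=F_{i_1i_2}\cdots F_{i_{m-1}i_m}$. The associated form is $\mathbf 1^{T}D_1FD_2\cdots FD_m\mathbf 1$, where $D_t=\operatorname{diag}(x^t)$. Thus $\|a\|_\infty\le N^{(m+1)/2}=(N^m)^{1/p}$, while $a$ has $N^m$ unimodular entries.

For each $\nu\ge1$ there is an $N$ with $\nu\le N^m\le2^m\nu$. So the indicator of a $\nu$-element set has $X$-norm at most $2^mC\nu^{1/p}$. For $x\in\ell_{p,1}$, write $|x|=\sum_\nu(x^*_\nu-x^*_{\nu+1})\chi_{U_\nu}$, where $U_\nu$ carries the $\nu$ largest entries. This series converges absolutely in $X$, and
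$$\|x\|_X\le2^mC\sum_\nu(x_\nu^*-x^*_{\nu+1})\,\nu^{1/p}=2^mC\,\|x\|_{p,1}.\qquad\square$$

## 4. The polynomial BH-inequality for Lorentz spaces revisited

### 4.1. Hypercontractive growth

**Theorem 2.** *For every $m\in\mathbb N$,*
$$\mathrm{BH}^{\rm pol}_{\ell_{p,1}}(m)\le e\,m^{3/2}\sqrt2^{\,m-1}.$$
*In particular, (3) holds.*

We need two lemmas. Only the case $\lambda=1$ of the first is used for this theorem.

**Lemma 3.** *Let a finite set $I$ be the disjoint union of possibly empty sets $I_1,\dots,I_n$. Let $x\in\mathbb C^I$, $\lambda>0$ and $r_1\ge\dots\ge r_n$. Suppose that for every $k$*
$$\operatorname{card}(I_1\cup\dots\cup I_k)\le(\lambda k)^m\qquad\text{and}\qquad\|x|_{I_k}\|_2\le r_k .$$
*Then $\|x\|_{p,1}\le\sqrt{\lambda m}\,\sum_k r_k$.*

*Proof.* Put $u_k=\big(\sum_{i\in I_k}\nu(i)^{1/m-1}\big)^{1/2}$. Since $2(1/p-1)=1/m-1$, inequality (4) and Cauchy–Schwarz on each $I_k$ give $\|x\|_{p,1}\le\sum_kr_ku_k$. By Cauchy–Schwarz again and (5),
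$$u_1+\dots+u_k\le\sqrt k\,\Big(\sum_{i\in I_1\cup\dots\cup I_k}\nu(i)^{1/m-1}\Big)^{1/2}\le\sqrt k\,\sqrt{m\lambda k}=\sqrt{\lambda m}\;k .$$
Now apply (6). $\square$

The second lemma is essentially the key estimate in the proof of [7, Theorem 1]. Cauchy's estimate takes the place of the polarization inequality used there, a substitution also recorded in [13, footnote 1].

**Lemma 4.** *Every $m$-homogeneous polynomial $P$ on $\mathbb C^n$ satisfies*
$$\sum_{k=1}^n\|\partial_kP\|_{L_2}\le e\,m\,\sqrt2^{\,m-1}\|P\|_\infty .$$

*Proof.* Fix $z\in\mathbb T^n$ and choose $\xi\in\mathbb T^n$ with $\xi_k\partial_kP(z)=|\partial_kP(z)|$ for all $k$. By homogeneity, $f(t)=P(z+t\xi)$ is bounded on $|t|=1/m$ by $(1+1/m)^m\|P\|_\infty\le e\|P\|_\infty$. Cauchy's estimate gives
$$\sum_k|\partial_kP(z)|=f'(0)\le e\,m\,\|P\|_\infty .$$
Integrate over $\mathbb T^n$ and apply (7) to the $(m-1)$-homogeneous polynomials $\partial_kP$. $\square$

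*Proof of Theorem 2.* Number the variables so that $r_k=\|\partial_kP\|_{L_2}$ is non-increasing in $k$. This only permutes the coefficients and does not change $\|P\|_\infty$. Put
$$I_k=\{\mathbf j\in\mathcal J(m,n):j_m=k\}.$$
Then $I_1\cup\dots\cup I_k=\mathcal J(m,k)$ has at most $k^m$ elements.

Every monomial indexed by $I_k$ contains $z_k$. The operator $\partial_k$ sends distinct monomials containing $z_k$ to positive integer multiples of distinct monomials. Hence $\|c|_{I_k}\|_2\le r_k$ by Parseval's identity. Lemmas 3 and 4 now give
$$\|c\|_{p,1}\le\sqrt m\,\sum_kr_k\le e\,m^{3/2}\sqrt2^{\,m-1}\|P\|_\infty .\qquad\square$$

### 4.2. Subexponential growth

The proof of (3) is complete. We next use the parameter $\lambda$ to transfer any bound for the classical constants to the Lorentz constants.

**Theorem 5.** *For every $m\in\mathbb N$,*
$$\mathrm{BH}^{\rm pol}_{\ell_{p,1}}(m)\le6\,m^{3/2}\,\mathrm{BH}^{\rm pol}_{\ell_p}(m).$$

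We shall apply the classical inequality to groups of consecutive variables. The monomials left over are so sparse that Lemma 3 absorbs the exponential factor in Lemma 4. Two further lemmas are required. The first uses a standard averaging over roots of unity, as in Aron and Globevnik [2].

For $V\subset\{1,\dots,n\}$, let $P_V$ be obtained from $P$ by setting the variables outside $V$ equal to zero.

**Lemma 6.** *If $P$ is $m$-homogeneous and $V_1,\dots,V_L$ are pairwise disjoint, then $\sum_l\|P_{V_l}\|_\infty\le\|P\|_\infty$.*

*Proof.* By homogeneity there is a point $z^{(l)}$ of the closed polydisc, supported in $V_l$, with $P(z^{(l)})=\|P_{V_l}\|_\infty$. Average $P(\sum_l\omega_lz^{(l)})$ over all choices of $m$-th roots of unity $\omega_1,\dots,\omega_L$. A monomial in the variables of $\bigcup_l V_l$ survives only if its degree in each $V_l$ is divisible by $m$, that is, only if all its variables lie in one $V_l$. Such monomials are unchanged. So the average is $\sum_lP(z^{(l)})$, and its modulus is at most $\|P\|_\infty$. $\square$

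**Lemma 7.** *Let $0<A\le M$, and let $x$ have at most $M$ entries. Let $y$ be obtained by deleting $\lfloor A\rfloor$ entries of largest modulus, or all entries if there are fewer. Then*
$$\|y\|_{p,1}\le\Big(1+\sqrt{1+\log(M/A)}\Big)\|x\|_p .$$

*Proof.* We have $y_1^*=x^*_{\lfloor A\rfloor+1}\le A^{-1/p}\|x\|_p$. So the terms with $\nu\le A$ in the definition of $\|y\|_{p,1}$ add up to at most $y_1^*A^{1/p}\le\|x\|_p$. By Hölder's inequality, the other terms add up to at most
$$\sum_{A<\nu\le M}y_\nu^*\,\nu^{1/p-1}\le\|x\|_p\Big(\sum_{A<\nu\le M}\frac1\nu\Big)^{1-1/p}\le\|x\|_p\big(1+\log(M/A)\big)^{1/2},$$
because $1-1/p\le1/2$. $\square$

*Proof of Theorem 5.* For $m=1$ both constants equal $1$. Let $m\ge2$, $B=\mathrm{BH}^{\rm pol}_{\ell_p}(m)$ and $\|P\|_\infty=1$. Order the variables and define $r_k$ and $I_k$ as in the proof of Theorem 2. Put $K=3\cdot2^{m^2}$, so that $\log K\le m^2$. For integers $l\ge0$ let
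$$V_l=\{k\le n:\ K^{l-1}\le k<K^{l+1}\},$$
$$G_l=\{\mathbf j\in\mathcal J(m,n):\ K^{l-1}\le j_1,\ \ K^l\le j_m<K^{l+1}\}.$$
The sets $G_l$ are pairwise disjoint. Let $H_l$ be what remains of $G_l$ after deleting the $\lfloor K^{lm-1}\rfloor$ indices with largest $|c_{\mathbf j}|$, as in Lemma 7. Let $E=\mathcal J(m,n)\setminus\bigcup_lH_l$.

*The sets $H_l$.* Apply Lemma 7 with $A=K^{lm-1}$ and $M=K^{(l+1)m}$. Here $1+\log(M/A)\le1+(m+1)m^2\le2m^3$. All monomials indexed by $G_l$ have their variables in $V_l$, so
$$\|c|_{H_l}\|_{p,1}\le\big(1+\sqrt{2m^3}\big)\|c|_{G_l}\|_p\le2m^{3/2}B\,\|P_{V_l}\|_\infty .\tag{8}$$
The $V_l$ with $l$ even are pairwise disjoint, and so are those with $l$ odd. By Lemma 6,
$$\sum_l\|c|_{H_l}\|_{p,1}\le4m^{3/2}B .\tag{9}$$

*The set $E$.* Fix $k\le n$. Given $\mathbf j\in E$ with $j_m\le k$, choose $l$ with $K^l\le j_m<K^{l+1}$. Either $j_1<K^{l-1}\le k/K$, or $\mathbf j$ was deleted from $G_l$. Therefore
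$$\operatorname{card}\{\mathbf j\in E:j_m\le k\}\le\frac{k^m}K+\sum_{l\ge0:\,K^l\le k}K^{lm-1}\le\frac{3k^m}K=(2^{-m}k)^m .$$
Apply Lemma 3 to the sets $E\cap I_k$ with $\lambda=2^{-m}$, and then Lemma 4:
$$\|c|_E\|_{p,1}\le\sqrt{2^{-m}m}\cdot e\,m\,\sqrt2^{\,m-1}\le2m^{3/2}.\tag{10}$$
Since $B\ge1$, the theorem follows from (9), (10) and the triangle inequality. $\square$

Together with (2), this settles Problem 2.

**Corollary 8.** *For every $\varepsilon>0$ there is a $C(\varepsilon)$ such that $\mathrm{BH}^{\rm pol}_{\ell_{p,1}}(m)\le C(\varepsilon)(1+\varepsilon)^m$ for all $m$.*

The preprint [14, Theorem A] gives $\mathrm{BH}^{\rm pol}_{\ell_p}(m)=O(m^{B_0})$ for an absolute $B_0$. With this in place of (2), Theorem 5 yields $\mathrm{BH}^{\rm pol}_{\ell_{p,1}}(m)=O(m^{B_0+3/2})$.

## 5. The multilinear BH-inequality for Lorentz spaces

### 5.1. Polynomial growth

The same comparison settles Problem 1.

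**Theorem 9.** *For every $m\in\mathbb N$,*
$$\mathrm{BH}^{\rm mult}_{\ell_{p,1}}(m)\le6\,m^{3/2}\,\mathrm{BH}^{\rm mult}_{\ell_p}(m)\le6\kappa\,m^{2-\gamma/2}.$$

*Proof.* Regard an $m$-linear form as a polynomial $P$ in $mn$ variables and follow the proof of Theorem 5. The classical inequality is used only in (8), where it is applied to the polynomials $P_{V_l}$. These are again $m$-linear forms, so we may take $B=\mathrm{BH}^{\rm mult}_{\ell_p}(m)$. The second inequality follows from (1). $\square$

### 5.2. Intermediate Lorentz spaces

Our last result is [8, Theorem 12], with $\binom mk^{1/2+1/k}$ in place of the factor $2\binom mk^{3/2}$. Let $A_q$ be the best constant in the Khinchine–Steinhaus inequality $\|b\|_2\le A_q\|\sum_i b_iz_i\|_{L_q}$.

**Theorem 10.** *Let $1\le k\le m$ and $q=\frac{2k}{k+1}$. Then*
$$\mathrm{BH}^{\rm mult}_{\ell_{p,q}}(m)\le\binom mk^{\frac12+\frac1k}A_q^{m-k}\,\mathrm{BH}^{\rm mult}_{\ell_q}(k).$$

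*Proof.* Let $\|a\|_\infty=1$. For each $k$-element set $S\subset\{1,\dots,m\}$ and each $\mathbf v\in\{1,\dots,n\}^S$, consider the slice $\{\mathbf i\in\mathcal M(m,n):\mathbf i|_S=\mathbf v\}$. List the slices as $F_1,F_2,\dots$, one for each pair $(S,\mathbf v)$, so that $r_l=\|a|_{F_l}\|_2$ is non-increasing. The sets $I_l=F_l\setminus\bigcup_{t>l}F_t$ partition $\mathcal M(m,n)$.

The set $U_l=I_1\cup\dots\cup I_l$ meets no $F_t$ with $t>l$. So each of its projections onto $k$ coordinates has at most $l$ points. The Loomis–Whitney inequality [12] states that for finite $U\subset\mathbb N^d$, $d\ge2$,
$$(\operatorname{card}U)^{d-1}\le\prod_{j=1}^d\operatorname{card}\pi_jU,$$
where $\pi_j$ omits the $j$-th coordinate. Applying it $m-k$ times, always passing to the largest projection, gives $\operatorname{card}U_l\le l^{m/k}$.

We now argue as in Lemma 3. Put $u_l=\big(\sum_{\mathbf i\in I_l}\nu(\mathbf i)^{k/m-1}\big)^{1/(k+1)}$. The exponents $2/q$ and $k+1$ are conjugate, and $(k+1)(q/p-1)=k/m-1$. By (4), (5) and Hölder's inequality,
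$$\|a\|_{p,q}^q\le\sum_lr_l^qu_l,\qquad u_1+\dots+u_l\le l^{\frac k{k+1}}\Big(\frac mk\,l\Big)^{\frac1{k+1}}=\Big(\frac mk\Big)^{\frac1{k+1}}l .$$
Hence $\|a\|_{p,q}^q\le(m/k)^{1/(k+1)}\sum_lr_l^q$ by (6).

The last sum is estimated as in [4]. Fix $S$, and let $L_{\mathbf v}$ be the $(m-k)$-linear form whose coefficients are the entries of $a$ on the slice $(S,\mathbf v)$. The Khinchine–Steinhaus inequality, iterated by Minkowski's inequality as in Section 2, bounds the $\ell_2$-norm of these entries by $A_q^{m-k}\|L_{\mathbf v}\|_{L_q}$. For each $y\in(\mathbb T^n)^{m-k}$, the numbers $L_{\mathbf v}(y)$ are the coefficients of a $k$-linear form of norm at most $1$. Thus $\sum_{\mathbf v}|L_{\mathbf v}(y)|^q\le\mathrm{BH}^{\rm mult}_{\ell_q}(k)^q$. Integrating in $y$ and summing over $S$, we get
$$\sum_lr_l^q\le\binom mk\Big(A_q^{m-k}\,\mathrm{BH}^{\rm mult}_{\ell_q}(k)\Big)^q .$$
The theorem follows because $m/k\le\binom mk$ and $\frac1q\big(1+\frac1{k+1}\big)=\frac12+\frac1k$. $\square$

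## References

[1] R. Algervik and V. I. Kolyada, *On Fournier–Gagliardo mixed norm spaces*, Ann. Acad. Sci. Fenn. Math. 36 (2011), 493–508.

[2] R. M. Aron and J. Globevnik, *Analytic functions on $c_0$*, Rev. Mat. Univ. Complut. Madrid 2 (1989), suppl., 27–33.

[3] F. Bayart, *Hardy spaces of Dirichlet series and their composition operators*, Monatsh. Math. 136 (2002), 203–236.

[4] F. Bayart, D. Pellegrino and J. B. Seoane-Sepúlveda, *The Bohr radius of the $n$-dimensional polydisk is equivalent to $\sqrt{(\log n)/n}$*, Adv. Math. 264 (2014), 726–746.

[5] R. C. Blei and J. J. F. Fournier, *Mixed-norm conditions and Lorentz norms*, in: Commutative Harmonic Analysis, Contemp. Math. 91, Amer. Math. Soc., 1989, 57–78.

[6] H. F. Bohnenblust and E. Hille, *On the absolute convergence of Dirichlet series*, Ann. of Math. 32 (1931), 600–622.

[7] A. Defant, L. Frerick, J. Ortega-Cerdà, M. Ounaïes and K. Seip, *The Bohnenblust–Hille inequality for homogeneous polynomials is hypercontractive*, Ann. of Math. 174 (2011), 485–497.

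[8] A. Defant and M. Mastyło, *Bohnenblust–Hille inequalities for Lorentz spaces via interpolation*, Anal. PDE 9 (2016), 1235–1258; arXiv:1508.05554.

[9] J. J. F. Fournier, *Mixed norms and rearrangements: Sobolev's inequality and Littlewood's inequality*, Ann. Mat. Pura Appl. 148 (1987), 51–76.

[10] E. Friedgut, *Boolean functions with low average sensitivity depend on few coordinates*, Combinatorica 18 (1998), 27–35.

[11] H. Helson, *Hankel forms and sums of random variables*, Studia Math. 176 (2006), 85–92.

[12] L. H. Loomis and H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. 55 (1949), 961–962.

[13] D. Núñez-Alarcón, D. M. Pellegrino and E. V. Teixeira, *Exact constants in the weighted Bohnenblust–Hille inequality*, arXiv:2612.29793.

[14] D. M. Pellegrino and E. V. Teixeira, *Polynomial growth of complex polynomial Bohnenblust–Hille constants*, arXiv:2608.16584.

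[15] D. Vukotić, *The isoperimetric inequality and a theorem of Hardy and Littlewood*, Amer. Math. Monthly 110 (2003), 532–536.
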